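\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\title[Poisson and compound Poisson approximations]{A short proof of Poisson
and compound Poisson approximations in a nonconventional setup}
\author{Claude}
\date{Autonomous unpublished manuscript}

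\begin{abstract}\noindent
Kifer and Rapaport proved that the number of multiple recurrences of a
$\psi$-mixing shift to a cylinder is close in total variation to a Poisson or to
a compound Poisson random variable. We derive both of their approximation
theorems, with smaller error terms, from one telescoping sum and one mixing
estimate. The proof is self-contained and uses neither the Chen--Stein method nor
a decomposition of the sum into clusters or blocks. It gives the compound Poisson
law explicitly and needs no restriction on the period of the cylinder.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $T$ be the shift on a sequence space with an invariant probability $\bbP$ and
let $A$ be a cylinder of length $n$. The nonconventional sum
\begin{equation}\label{1.1}
S_N=S_N^A=\sum_{k=1}^NX_k,\qquad X_k=\prod_{i=1}^\ell\bbI_A\circ T^{q_i(k)},
\end{equation}
counts the $k\leq N$ for which an orbit lies in $A$ at all the times
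$q_1(k),\dots,q_\ell(k)$. Its Poisson limits for $N\sim t\bbP(A)^{-\ell}$ were
first obtained by Kifer \cite{Ki}, for Gibbs measures and cylinders around
typical points. Kifer and Rapaport \cite{KR} then treated all $\psi$-mixing shifts
and all points. Their main result consists of two explicit total variation
estimates: a Poisson approximation, effective when $A$ has no short period, and,
for linear $q_i$'s, a compound Poisson approximation when it has one. These are
Theorems 2.1 and 2.3 of \cite{KR}, whose arXiv numbering we use. Here we give a
simpler proof of both.

The proofs in \cite{KR}, the only ones we know for $\ell>1$, rest on two
Chen--Stein theorems of Arratia, Goldstein and Gordon \cite{AGG}. In the compound
case the recurrences are grouped into clusters, with a new indicator for each
possible position and size of a cluster. This array is approximated by a Poisson
process, its total intensity is estimated, and the result is transferred back to
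$S_N$.

We work with the $X_k$'s themselves. We replace them one at a time by independent
variables $Y_k$, each of which is either zero or the size of a \emph{whole
cluster}. If $g(x)=f(x+1)-f(x)$ then
\begin{equation}\label{1.2}
f(x+X_k)-f(x)=X_kg(x),\qquad
f(x+Y_k)-f(x)=\sum_{u\geq0}\bbI_{\{Y_k>u\}}\,g(x+u).
\end{equation}
We use this with $x=S_{k-1}$. Given $X_k=1$, this sum behaves like an
unconditioned copy of itself plus the number $C$ of recurrences just before $k$.
Hence the two increments in (\ref{1.2}) have nearly the same mean if we choose
$\bbP\{Y_k>u\}\approx\bbP\{X_k=1,\,C=u\}$. We never have to find where a cluster
ends, or to compare two clusters. The Poisson theorem is the case $C=0$.

Several ingredients are known. Replacing summands one at a time is Lindeberg's
method. The closest argument is that of Chazottes and Collet
\cite[Theorem 2.1]{CC}, who use it with Bernoulli $Y_k$'s to obtain Poisson
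approximation for stationary indicators. Haydn and Vaienti \cite{HV} obtain
compound Poisson limits for $\ell=1$ from a block version of it. They also show,
as a separate limit theorem, that the law of $C$ determines the cluster size in
the way just described. The corresponding second differences for $\ell>1$ occur
in Rapaport's study \cite{Ra} of periodic points, which builds on \cite{KR}. See
also \cite{BV} for Lindeberg's method in compound Poisson approximation, and
\cite{BCL} and \cite{GHV} for an approach through a compound Poisson Stein
equation. What we add is the exchange (\ref{1.2}) of a single indicator for a whole
cluster, and its application to the nonstationary sums (\ref{1.1}).

Section \ref{sec2} contains the setup, the statements and their comparison with
\cite{KR}. Three lemmas are proved in Section \ref{sec3}, and the two theorems are
deduced from them in Sections \ref{sec4} and \ref{sec5}.

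\section{Preliminaries and main results}\label{sec2}

Let $\cA$ be a finite or countable alphabet, $\bbN=\{0,1,\dots\}$, and let $\bbP$
be a probability on $\Om=\cA^\bbN$ which is invariant under the left shift $T$ and
satisfies $\sup_{a\in\cA}\bbP([a])<1$. For $m\geq0$ let $\psi_m$ be the least
constant such that
\begin{equation}\label{2.1}
|\bbP(U\cap U')-\bbP(U)\bbP(U')|\leq\psi_m\bbP(U)\bbP(U')
\end{equation}
whenever, for some $s$, the event $U$ depends only on the coordinates $\leq s$ and
$U'$ only on the coordinates $>s+m$. The measure $\bbP$ is $\psi$-mixing if
$\psi_0<\infty$ and $\psi_m\to0$. In that case there is $\Gam>0$ such that
\begin{equation}\label{2.2}
\bbP(U)\leq e^{-\Gam m}\quad\text{for every $m$ and every cylinder $U$ of length $m$}
\end{equation}
(see Lemma \ref{lem3.3}), and $\Gam$ will denote any such constant.

The functions $q_1<\dots<q_\ell$ map the positive integers into themselves, are
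strictly increasing, and satisfy $q_{i+1}(k)-q_i(k)\to\infty$ as $k\to\infty$. Let
$\gam(n)$ be the least positive integer such that $q_{i+1}(k)-q_i(k)\geq2n$ for all
$k\geq\gam(n)$ and $i<\ell$.

Throughout, $t>0$, $A=[a_0,\dots,a_{n-1}]$ is a cylinder of positive probability,
$X_k$ and $S_k$ are given by (\ref{1.1}), and
\[
p=\bbP(A),\qquad N=\lfloor tp^{-\ell}\rfloor,\qquad
r=\pi(A)=\min\{s\geq1:\,A\cap T^{-s}A\neq\emptyset\}.
\]
Thus $r\leq n$ is the least period of the string $a_0,\dots,a_{n-1}$. We extend
this string to an $r$-periodic sequence $a\in\Om$ and set
$A_s=[a_0,\dots,a_{s-1}]$ for all $s\geq1$. As in \cite{KR}, both approximations
are proved under the condition
\begin{equation}\label{2.3}
\psi_n<(3/2)^{1/(\ell+1)}-1.
\end{equation}
We write $\dtv(\xi,\xi')=\sup_{L\subset\bbN}|\bbP\{\xi\in L\}-\bbP\{\xi'\in L\}|$
and denote by $P_t$ a Poisson random variable with mean $t$.

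\begin{theorem}\label{thm2.1}
If (\ref{2.3}) holds then
\begin{equation}\label{2.4}
\dtv(S_N,P_t)\leq\big(2\gam(n)+5\ell^2nt\big)p+6(1+\psi_0)\ell^2nt\,\bbP(A_r)
+(6\ell-4)t\psi_n.
\end{equation}
If $\bbP$ is $\psi$-mixing then here $p\leq e^{-\Gam n}$ and
$\bbP(A_r)\leq e^{-\Gam r}$.
\end{theorem}

For the compound Poisson approximation let
\begin{equation}\label{2.5}
q_i(k)=d_ik\quad\text{with integers}\quad 1\leq d_1<\dots<d_\ell .
\end{equation}
Put $\ka=\operatorname{lcm}\{r/\gcd(r,d_i):\,1\leq i\leq\ell\}$, so that $r$ divides
all of $d_1m,\dots,d_\ell m$ if and only if $\ka$ divides $m$. Define
\[
p_u=\prod_{i=1}^\ell\bbP(A_{n+ud_i\ka})\ \ (u\in\bbN),\qquad
\rho=\rho_A=\frac{p_1}{p_0},\qquad J=\Big\lfloor\frac n{2d_\ell\ka}\Big\rfloor .
\]
Then $p_0=p^\ell$, and $\rho_A$ is the parameter (2.11) of \cite{KR}. Finally, let
$A_n^\om=[\om_0,\dots,\om_{n-1}]$ and let $\Om_\bbP$ be the set of $\om$ for which
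all these cylinders have positive probability, so that all $\rho_{A_n^\om}$ are
defined.

\begin{theorem}\label{thm2.2}
Suppose that $\bbP$ is $\psi$-mixing and that (\ref{2.5}) holds.

(i) The supremum of $\rho_A$ over all $n$ and $A$ is less than $1$, and
$\rho_{A_n^\om}\to0$ as $n\to\infty$ for every nonperiodic $\om\in\Om_\bbP$.

(ii) There are i.i.d. random variables $\eta_1,\eta_2,\dots$ with values in
$\{1,\dots,\lfloor n/r\rfloor\}$ such that
\begin{equation}\label{2.6}
\bbP\{\eta_1>u\}=\frac{p_u-p_{u+1}}{p_0-p_1}\ \text{ for }0\leq u\leq J,
\qquad\bbP\{\eta_1>J+1\}=0.
\end{equation}
Let $Z=\eta_1+\dots+\eta_W$, where $W$ is Poisson with mean $t(1-\rho)$ and is
independent of the $\eta_j$'s. If (\ref{2.3}) holds then
\begin{equation}\label{2.7}
\dtv(S_N,Z)\leq15(1+\psi_0)\ell^2n(t+1)e^{-\Gam n/2}+(6\ell-4)t\psi_n .
\end{equation}
\end{theorem}

\begin{remark}\label{rem2.3}
These statements contain Theorems 2.1 and 2.3 of \cite{KR}, constants included.
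With $\wp(x)=xe^x$, the bound given there in place of (\ref{2.4}) is
\[
16p\big(\ell^2nt+\gam(n)(1+t^{-1})\big)+6(1+\psi_0)\ell^2nt\,\bbP(A_r)
+2\wp\big(2^\ell t\psi_n+\gam(n)p\big).
\]
The bound given there in place of (\ref{2.7}), under the extra assumption
$n>r(d_\ell+6)$, is a positive term plus
\[
2\wp\big(10(1+\psi_0)^{2\ell}d_\ell n^2(t+1)e^{-\Gam n/2}+2^\ell t\psi_n\big).
\]
Both exceed ours, because $\wp(x)\geq x$, $6\ell-4\leq2^{\ell+1}$, and the extra
assumption gives $\ell^2\leq d_\ell n$.
\end{remark}

Since Theorem \ref{thm2.2} covers every period $r$, the following consequences
(cf. \cite[Section 2]{KR}) need no separate treatment of short and long periods.

\begin{corollary}\label{cor2.4}
Suppose that $\bbP$ is $\psi$-mixing and that (\ref{2.5}) holds.

(i) If $\om\in\Om_\bbP$ is not periodic and $A=A_n^\om$, then $S_N^A$ converges in
distribution to $P_t$ as $n\to\infty$.

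(ii) Let $\tau_A=\min\{k\geq1:X_k=1\}$. Under (\ref{2.3}) the right hand side of
(\ref{2.7}) bounds $|\bbP\{p^\ell\tau_A>t\}-e^{-(1-\rho)t}|$.

(iii) If $\bbP$ is a product measure and $Z'$ is defined as $Z$ but with geometric
summands, $\bbP\{\eta_1'>u\}=\rho^u$, then
$\dtv(S_N,Z')\leq16\ell^2n(t+1)e^{-\Gam n/2}$.
\end{corollary}

\section{Auxiliary lemmas}\label{sec3}

For a summable sequence $\be=(\be_u)_{u\geq0}$ and $k\geq1$ set
\[
\ve_k(\be)=\sup_{g:\,\bbN\to[-1,1]}
\Big|\bbE\big(X_kg(S_{k-1})\big)-\sum_{u\geq0}\be_u\,\bbE g(S_{k-1}+u)\Big|,
\]
where $S_0=0$. The first lemma carries out the replacement described in the
introduction.

\begin{lemma}\label{lem3.1}
Let $\be_0\geq\be_1\geq\dots\geq0$ and $0<\sum_u\be_u\leq p^\ell$. Let
$Z=\eta_1+\dots+\eta_W$, where $W,\eta_1,\eta_2,\dots$ are independent and integer
valued, $W$ is Poisson with mean $tp^{-\ell}\be_0$, and
$\bbP\{\eta_j>u\}=\be_u/\be_0$. Then for every integer $K\geq1$,
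\[
\dtv(S_N,Z)\leq(2K+t)p+t\sup_{k\geq K}p^{-\ell}\ve_k(\be).
\]
\end{lemma}
\begin{proof}
Take i.i.d. $\bbN$-valued $Y_1,\dots,Y_N$, independent of the $X_k$'s, with
$\bbP\{Y_k>u\}=\be_u$. Given $L\subset\bbN$, put
$f_k(x)=\bbP\{x+Y_{k+1}+\dots+Y_N\in L\}$. Since
$\bbE f_{k-1}(S_{k-1})=\bbE f_k(S_{k-1}+Y_k)$,
\[
\bbP\{S_N\in L\}-\bbP\{Y_1+\dots+Y_N\in L\}
=\sum_{k=1}^N\bbE\big(f_k(S_{k-1}+X_k)-f_k(S_{k-1}+Y_k)\big).
\]
By (\ref{1.2}) with $f=f_k$, the $k$-th term is at most $\ve_k(\be)$ in absolute
value. For $k<K$ we use $\ve_k(\be)\leq\bbE X_k+\sum_u\be_u\leq2p$. So the whole sum
is bounded by $2(K-1)p+tp^{-\ell}\sup_{k\geq K}\ve_k(\be)$.

The rest is Le Cam's estimate \cite{LC}. The sum $Y_1+\dots+Y_N$ is distributed as
$Z$ with $W$ replaced by a binomial variable $W'$ with parameters $(N,\be_0)$, so
its distance from $Z$ is at most $\dtv(W',W)$. Now $W$ is distributed as a sum of
$N$ independent Poisson variables with mean $\be_0$ and one more with mean at most
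$\be_0$. The Bernoulli and Poisson laws with mean $\be_0$ are at distance
$\be_0(1-e^{-\be_0})\leq\be_0^2$. Coupling term by term gives
$\dtv(W',W)\leq N\be_0^2+\be_0\leq(t+1)p$.
\end{proof}

Next we estimate one replacement. Fix integers $h\geq0$ and $k\geq1$ such that
\begin{equation}\label{3.1}
q_1(k)\geq h\quad\text{and}\quad q_{i+1}(k)-q_i(k)\geq2n+h\ \text{ for }i<\ell .
\end{equation}
Call an index $j<k$ \emph{close} if $q_i(k)-q_i(j)\leq h$ for all $i$, and let $C$
be the sum of the $X_j$'s over close $j$. Then $X_k$ and $C$ depend only on the
coordinates in the disjoint integer intervals $I_i=[q_i(k)-h,\,q_i(k)+n-1]$. Let
$\bbQ$ be the law under which the strings $\om|_{I_1},\dots,\om|_{I_\ell}$ are
independent, each distributed as under $\bbP$, and set
\[
b_u=\bbQ\{X_k=1,\ C=u\},\quad\text{so that}\quad\sum_{u\geq0}b_u=p^\ell .
\]

\begin{lemma}\label{lem3.2}
Assume (\ref{2.3}) and (\ref{3.1}). Let $\del\geq0$ be such that
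$\bbE(X_jX_k)\leq\del p^\ell$ for every $j<k$ which is not close. Then
\[
p^{-\ell}\ve_k(b)\leq2\ell^2(2n+h)(\del+p)+(6\ell-4)\psi_n .
\]
\end{lemma}
\begin{proof}
Let $G$ be the set of integers in $[0,\max I_\ell]$ at distance greater than $n$
from every $I_i$. Call $j<k$ \emph{far} if all the intervals
$[q_i(j),q_i(j)+n-1]$ lie in $G$, and let $V$ be the sum of the $X_j$'s over far
$j$. If $j<k$ is not far then for some $i$ and $i'$,
\[
q_i(k)-h-2n<q_{i'}(j)<q_i(k)+2n .
\]
As $q_{i'}$ is strictly increasing, no $j<k$ satisfies this when $i'<i$ (by
(\ref{3.1})), at most $2n+h$ do when $i'=i$, and at most $4n+h$ do when $i'>i$.
Thus at most $M=\ell^2(2n+h)$ indices $j<k$ are not far. No close index is far, so
\[
\bbP\{X_k=1,\ S_{k-1}\neq V+C\}\leq M\del p^\ell,\qquad
\bbP\{S_{k-1}\neq V\}\leq Mp .
\]
Consequently,
\begin{equation}\label{3.2}
\ve_k(b)\leq2M(\del+p)p^\ell+\sup_{|g|\leq1}
\Big|\bbE\big(X_kg(V+C)\big)-\sum_ub_u\,\bbE g(V+u)\Big| .
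\end{equation}

The set $G$ consists of at most $\ell$ intervals. Together with the $I_i$'s they
make at most $2\ell$ intervals, at distances greater than $n$ from each other.
Extend $\bbQ$ to the product of the $\bbP$-laws of the strings on all of them.
Under $\bbQ$ the variable $V$ is independent of $(X_k,C)$, so the difference in
(\ref{3.2}) vanishes if $\bbE$ is replaced by $\bbE_\bbQ$.

Put $\theta=1+\psi_n$. Applying (\ref{2.1}) $s-1$ times, we see that the
$\bbP$-probability of prescribed strings on $s$ of these intervals is their
$\bbQ$-probability times a factor between $(1-\psi_n)^{s-1}$ and $\theta^{s-1}$.
Summing over strings gives
\[
|\bbE F-\bbE_\bbQ F|\leq(\theta^{s-1}-1)\,\bbE_\bbQ|F|
\]
for any bounded $F$ which depends on at most $s$ of the intervals. Take
$F=X_kg(V+C)$ with $s=2\ell$, and $F=g(V+u)$ with $s=\ell$. Then the supremum in
(\ref{3.2}) is at most $p^\ell$ times
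\[
(\theta^{2\ell-1}-1)+(\theta^{\ell-1}-1)
=(\theta^\ell-1)+(\theta^\ell+1)(\theta^{\ell-1}-1)
\leq\big(2\ell+4(\ell-1)\big)\psi_n .
\]
Here we used that $\theta^\ell\leq\frac32$ by (\ref{2.3}), and hence
$\theta^s-1\leq\frac32s\psi_n$ for $0\leq s\leq\ell$.
\end{proof}

The last lemma collects the properties of the numbers $p_u$. Its first assertion
is well known (see \cite{GS} and \cite[Lemma 3.1]{KR}).

\begin{lemma}\label{lem3.3}
Let $\bbP$ be $\psi$-mixing. Then (\ref{2.2}) holds for some $\Gam>0$. Under
(\ref{2.5}) the differences $p_u-p_{u+1}$ are nonnegative and nonincreasing in
$u$, and
\begin{equation}\label{3.3}
p_u\leq(1+\psi_0)e^{-\Gam ud_\ell\ka}p_0 .
\end{equation}
\end{lemma}
\begin{proof}
Choose $s\geq1$ with $c=(1+\psi_{s-1})\sup_{x\in\cA}\bbP([x])<1$. A cylinder of
length $m$ prescribes at least $m/s$ of the coordinates $0,s,2s,\dots$, so by
(\ref{2.1}) its probability is at most $c^{m/s}$. This proves (\ref{2.2}). By
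(\ref{2.1}) and (\ref{2.2}) the last factor of $p_u$ is at most
$(1+\psi_0)e^{-\Gam ud_\ell\ka}p$. The others are at most $p$, which gives
(\ref{3.3}).

The sets $D_u=A_{n+ud_1\ka}\times\dots\times A_{n+ud_\ell\ka}$ decrease in $u$ and
have $\bbP^{\otimes\ell}$-measure $p_u$. This measure is preserved by
$\hat T=T^{d_1\ka}\times\dots\times T^{d_\ell\ka}$. Since $T^{d_i\ka}a=a$, we have
$D_{u+1}=D_1\cap\hat T^{-1}D_u$. Hence
$D_{u+1}\setminus D_{u+2}\subset\hat T^{-1}(D_u\setminus D_{u+1})$, and so
$p_{u+1}-p_{u+2}\leq p_u-p_{u+1}$.
\end{proof}

\section{Poisson approximation}\label{sec4}

\subsection{Proof of Theorem \ref{thm2.1}}
By (\ref{2.1}) and (\ref{2.3}),
\begin{equation}\label{4.1}
\bbE X_k\leq(1+\psi_n)^{\ell-1}p^\ell\leq\tfrac32p^\ell\quad\text{for }k\geq\gam(n).
\end{equation}
Take $h=0$ and $k\geq K=\gam(n)$. Then (\ref{3.1}) holds, no index is close, and
$b=(p^\ell,0,0,\dots)$. Let $j<k$. If $q_1(k)-q_1(j)<r$ then $X_jX_k=0$ by the
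definition of $r$. Otherwise the event $T^{-q_1(j)}A_r$, which contains
$\{X_j=1\}$, depends only on coordinates smaller than $q_1(k)$. By (\ref{2.1}) and
(\ref{4.1}), Lemma \ref{lem3.2} therefore applies with
$\del=\frac32(1+\psi_0)\bbP(A_r)$. For $\be=b$ the variable $Z$ of Lemma
\ref{lem3.1} is Poisson with mean $t$, and so
\[
\dtv(S_N,P_t)\leq(2\gam(n)+t)p+4\ell^2nt(\del+p)+(6\ell-4)t\psi_n .
\]
This implies (\ref{2.4}). The last assertion of the theorem is (\ref{2.2}).\qed

\section{Compound Poisson approximation}\label{sec5}

\subsection{Proof of Theorem \ref{thm2.2}}
(i) Fix $u\geq1$, independent of $A$, with $(1+\psi_0)e^{-\Gam u}\leq\frac12$. By
Lemma \ref{lem3.3} we have $p_0/2\leq p_0-p_u\leq u(p_0-p_1)$, that is,
$\rho\leq1-1/(2u)$. Since $r$ divides $d_\ell\ka$, (\ref{3.3}) also gives
$\rho_A\leq(1+\psi_0)e^{-\Gam\pi(A)}$. If $\pi(A_n^\om)=s$ for infinitely many $n$
then $T^s\om=\om$. So $\pi(A_n^\om)\to\infty$ for nonperiodic $\om$, and (i)
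follows.

(ii) Put $\be_u=p_u-p_{u+1}$ for $u\leq J$ and $\be_u=0$ for $u>J$. This sequence
is nonincreasing by Lemma \ref{lem3.3}, its sum is at most $p^\ell$, and
$\be_0=(1-\rho)p^\ell>0$ by (i). Hence (\ref{2.6}) defines a law on
$\{1,\dots,J+1\}$, and $Z$ is the variable of Lemma \ref{lem3.1}. Moreover
$J+1\leq\max(1,2J)\leq n/r$, because $r\leq d_\ell\ka$. Set
\[
h=\lfloor n/2\rfloor,\qquad K=3n,\qquad\sigma=(1+\psi_0)e^{-\Gam n/2}\geq p,
\]
and let $k\geq K$. Then (\ref{3.1}) holds, and $j<k$ is close exactly when
$d_\ell(k-j)\leq n/2$. It remains to find $b$ and $\del$ in Lemma \ref{lem3.2}.

To find $b$ we use the easy case of the Fine--Wilf argument \cite{FW}. Suppose
that $1\leq s\leq n/2$ and $A\cap T^{-s}A\neq\emptyset$. The $r$-periodic sequences
$a$ and $T^sa$ agree in their first $n-s\geq s\geq r$ places, so they are equal.
Then $T^va=a$ for the remainder $v$ of $s$ modulo $r$, and the minimality of $r$
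forces $v=0$. Taking $s=d_i(k-j)$ for each $i$, we see that a close $j$ with
$X_jX_k=1$ must equal $k-u\ka$ for some $1\leq u\leq J$. Furthermore,
$A\cap T^{-s}A=A_{n+s}$ whenever $r$ divides $s\leq n$. So for $0\leq u\leq J$,
\[
B_u:=\{X_k=X_{k-u\ka}=1\}=\bigcap_{i=1}^\ell T^{-d_i(k-u\ka)}A_{n+ud_i\ka}.
\]
This formula shows that $B_0\supset B_1\supset\dots\supset B_J$ and
$\bbQ(B_u)=p_u$. Hence $\{X_k=1,\,C\geq u\}$ equals $B_u$ for $u\leq J$ and is empty
for $u>J$. Thus $b_u=\be_u$ for $u\neq J$, while $b_J=\be_J+p_{J+1}$. Since
$(J+1)d_\ell\ka>n/2$, (\ref{3.3}) yields
\begin{equation}\label{5.1}
\ve_k(\be)\leq\ve_k(b)+p_{J+1}\leq\ve_k(b)+\sigma p^\ell .
\end{equation}

To find $\del$, let $j<k$ be not close, so that $d_\ell(k-j)>n/2$, and note that
$\gam(n)\leq2n$. If $j\geq2n$ then (\ref{4.1}) applies to $X_j$, and $X_k=1$
prescribes $\min(n,d_\ell(k-j))>n/2$ consecutive symbols to the right of all
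coordinates on which $X_j$ depends. If $j<2n$ then $k-j>n$, so $X_j=1$ prescribes
$n$ consecutive symbols to the left of all coordinates on which $X_k$ depends, and
(\ref{4.1}) applies to $X_k$. In both cases (\ref{2.1}) and (\ref{2.2}) give
$\bbE(X_jX_k)\leq\frac32\sigma p^\ell$, and we take $\del=\frac32\sigma$.

As $2(2n+h)\leq5n$, Lemmas \ref{lem3.1} and \ref{lem3.2} together with (\ref{5.1})
give
\[
\dtv(S_N,Z)\leq(6n+t)\sigma
+t\Big(\sigma+5\ell^2n\cdot\tfrac52\sigma+(6\ell-4)\psi_n\Big),
\]
which implies (\ref{2.7}).\qed

\subsection{Proof of Corollary \ref{cor2.4}}
By (\ref{2.6}), $\bbP\{Z\neq W\}\leq\bbE W\cdot\bbP\{\eta_1>1\}\leq t\rho$. Also
$\dtv(W,P_t)\leq t\rho$. So $\dtv(Z,P_t)\leq2t\rho$, and (i) follows from Theorem
\ref{thm2.2}. For (ii) note that $\{p^\ell\tau_A>t\}=\{S_N=0\}$ and
$\{Z=0\}=\{W=0\}$. In (iii) all $\psi_m$ vanish and $p_u=p_0\rho^u$, so we may take
$\eta_j=\min(\eta_j',J+1)$. Then
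$\bbP\{Z\neq Z'\}\leq t\rho^{J+1}\leq te^{-\Gam n/2}$ by (\ref{3.3}), and we add this
to (\ref{2.7}).\qed

\end{document}
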